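# Vacuum Stability, Non-Universal A Terms and B → φK

Claude

*Autonomous unpublished manuscript*

## Abstract

Cubic soft breaking terms mixing the second and third generations were proposed by Arnowitt, Dutta and Hu as a source of CP violation in $B\to\phi K$. The range of these terms allowed by a stable vacuum is re-examined. It is shown that a charged Higgs field can cancel the large F term on which the standard Casas–Dimopoulos bounds rest. For squark couplings with a light left-handed and a third generation right-handed index, the heavy Yukawa coupling in these bounds is then multiplied by CKM angles and light quark mass ratios. For a degenerate spectrum the limits on the individual 23 and 13 entries improve by factors of 10 to 100. A converse, valid in the full field space, fixes the critical down-type 23 coupling to within a factor of four at $\tan\beta=10$. In the limit of no CKM mixing the new and old conditions together are sufficient up to a numerical factor. For the texture of Arnowitt, Dutta and Hu with 2 TeV squarks and gluino, the estimated largest gluino shift of $S_{\phi K_S}$ falls from 0.08 to 0.008, below the uncertainty of the Standard Model prediction.

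## 1 Introduction

The A terms of a SUGRA model need not be proportional to the Yukawa couplings, and rare B decays are sensitive to the difference. Arnowitt, Dutta and Hu [1,2] showed that adding 23 and 32 entries at the GUT scale $M_G$, in either the up or the down sector, could explain the $B\to\phi K$ data of 2003. The anomaly has since faded. The measured value of $S_{\phi K_S}-S_{J/\psi K_S}$ is $-0.13\pm0.12$, and a recent Standard Model (SM) estimate is $0.037\pm0.010$ [3]. The question now is how large an effect such terms can still give.

Three theoretical constraints on them are known:

- Casas and Dimopoulos [4], extending the flavor diagonal analysis of [5], required the absence of charge and color breaking (CCB) minima and of directions unbounded from below (UFB). Their limits are the standard conditions for a stable vacuum (see e.g. [6]).
- Park [7] required only that the vacuum be long lived, which gives much weaker limits.
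- Crivellin and Nierste [8] required, on grounds of naturalness, that loop corrections to the CKM elements not exceed the measured values.

We are concerned here with the first. It was expected in [4] that including more fields would not change the order of magnitude of the bounds. We find that it does. The bound on the 23 entry of the down sector comes from the F term of $\tilde b_L$, which is

$$F_{\tilde b_L}\simeq y_b\,H_1^0\,\tilde b^{\,c}+y_t\,H_2^+\,\tilde t^{\,c}. \tag{1}$$

The second term can cancel the first while all the D terms vanish.

Using extra fields to cancel a Higgs F term is an idea of Komatsu [9], developed by Casas, Lleyda and Muñoz [10]. The charged Higgs fields are set to zero in [4] and in the flavor diagonal analyses [10,11]. To our knowledge the cancellation in Eq. (1) has not been used before to bound flavor violation.

Sections 3–5 are analytic results for the tree level potential. Section 6 applies them to $B\to\phi K$, and the numbers given there are estimates.

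## 2 SUGRA Model

We write $X\cdot Y=X^1Y^2-X^2Y^1$ for doublets, with $H_1=(H_1^0,H_1^-)$ and $H_2=(H_2^+,H_2^0)$. The superpotential is

$$W=H_2\cdot Q^TY^UU+H_1\cdot Q^TY^DD+H_1\cdot L^TY^EE+\mu H_1\cdot H_2 . \tag{2}$$

The potential $\mathcal V$ is the sum of the F terms, the D terms, the soft masses and

$$H_2\cdot Q^TA^UU+H_1\cdot Q^TA^DD+H_1\cdot L^TA^EE+B\mu H_1\cdot H_2+{\rm h.c.} \tag{3}$$

The soft masses and the $A$'s are arbitrary matrices in flavor space. As in [2] we take $Y^U$ diagonal. We also take $Y^E$ diagonal and $Y^D=V^*{\rm diag}(y_d,y_s,y_b)$, where $V$ is the CKM matrix with $V_{tb}>0$. In the down quark mass basis the cubic term is $\hat A^D=V^TA^D$.

Let $m_i^2=m_{H_i}^2+|\mu|^2$, $s_\beta=\sin\beta$, $c_\beta=\cos\beta$ and $v=174$ GeV. With a suitable phase convention, electroweak breaking gives

$$m_1^2=m_A^2s_\beta^2-\tfrac12m_Z^2\cos2\beta,\qquad m_2^2=m_A^2c_\beta^2+\tfrac12m_Z^2\cos2\beta,\qquad B\mu=-m_A^2s_\beta c_\beta . \tag{4}$$

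The electroweak vacuum has energy $\mathcal V_0=-\frac14m_Z^2v^2\cos^22\beta$. We call it *stable* if $\mathcal V\ge\mathcal V_0$ everywhere. As in [4,10], the running parameters are to be evaluated at the scale set by the fields being tested.

For $i\neq j$ and $k=\max(i,j)$, the CCB bounds of [4] are

$$|\hat A^D_{ij}|^2\le (y^D_k)^2\,(m_{Q_i}^2+m_{D_j}^2+m_1^2),\qquad |A^U_{ij}|^2\le (y^U_k)^2\,(m_{Q_i}^2+m_{U_j}^2+m_2^2). \tag{5}$$

Their UFB bounds have the same form, with slepton masses in place of $m_{1,2}^2$.

For numerical values we use

- $|V_{us}|=0.225$, $|V_{cb}|=0.041$, $|V_{ub}|=0.0037$ and $|V_{td}|=0.0084$;
- $y_s/y_b=0.019$, $y_d/y_b=0.001$, $y_c/y_t=0.0036$ and $y_b/y_t=\tan\beta/60$, with $y_u$ neglected.

A *degenerate spectrum* will mean that all sfermion soft masses and $m_A$ are equal to a common $m\gg m_Z$.

## 3 Charged Higgs Directions

Put all the squark fields in one color and set

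$$Q_i=r\,(0,q_i),\quad U_j=r\,u_j,\quad D_j=r\,d_j,\quad H_1=r\,(h_1,0),\quad H_2=r\,(h_2,0),\quad L_3=r\,(n,0),\quad E_1=r\,\ell , \tag{6}$$

with $r>0$ and all other fields zero. Here $q,u,d$ are complex flavor vectors, and we impose

$$|q|^2=|u|^2+|d|^2=|h_1|^2+|h_2|^2+|n|^2=1,\qquad |h_2|^2+|\ell|^2=|u|^2 . \tag{7}$$

The two Higgs doublets are parallel, so no gauge transformation makes both neutral.

The color D terms are proportional to $|q|^2-|u|^2-|d|^2=0$. Each doublet has a single component, so the only $SU(2)$ D term is proportional to $|h_1|^2+|h_2|^2+|n|^2-|q|^2=0$. The hypercharge D term is proportional to

$$\tfrac16+\tfrac13|d|^2-\tfrac23|u|^2-\tfrac12(|h_1|^2+|n|^2)+\tfrac12|h_2|^2+|\ell|^2=|h_2|^2+|\ell|^2-|u|^2=0 .$$

Since $H_1\cdot H_2=H_1\cdot L=0$, the $B\mu$ and $A^E$ terms also vanish. The non-zero F terms are

$$
\begin{aligned}
&F_{d_L}=r^2(h_2Y^Uu+h_1Y^Dd), && F_U=r^2h_2Y^{UT}q, && F_D=r^2h_1Y^{DT}q,\\
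&F_{H_2^+}=r^2q^TY^Uu, && F_{H_1^0}=r^2q^TY^Dd, && F_{e_L}=r^2y_eh_1\ell,\\
&F_{H_2^0}=\mu rh_1, && F_{H_1^-}=-\mu rh_2 .
\end{aligned} \tag{8}
$$

The potential is therefore exactly

$$\mathcal V=M^2r^2+2\,{\rm Re}\,\tau\;r^3+\lambda r^4, \tag{9}$$

where

$$
\begin{aligned}
M^2&=q^\dagger m_Q^2q+u^\dagger m_U^2u+d^\dagger m_D^2d+m_1^2|h_1|^2+m_2^2|h_2|^2+m_{L_3}^2|n|^2+m_{E_1}^2|\ell|^2,\\
\tau&=q^T(h_2A^Uu+h_1A^Dd),\\
\lambda&=|h_2Y^Uu+h_1Y^Dd|^2+|h_2Y^{UT}q|^2+|h_1Y^{DT}q|^2+|q^TY^Uu|^2+|q^TY^Dd|^2+|y_eh_1\ell|^2 .
\end{aligned} \tag{10}
$$

We assume $M^2>0$. The overall phase of $q$ can be chosen to make $\tau$ negative without changing $M$ or $\lambda$. At $r=M/\sqrt\lambda$ one then has

$$\mathcal V=-2M^3\lambda^{-3/2}\left(|\tau|-M\sqrt\lambda\right).$$

Hence **a stable vacuum requires, for every direction obeying Eq. (7),**

$$|\tau|\le M\sqrt\lambda\left(1+\frac{\lambda|\mathcal V_0|}{2M^4}\right). \tag{11}$$

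For $\lambda<0.01$ and $M>500$ GeV the last factor differs from one by less than $10^{-5}$, and we drop it.

For $u=h_2=0$, Eq. (11) gives the down sector bounds of [4], in which the first term of $\lambda$ dominates for $i<j$. We now remove most of that term.

## 4 Bounds on Non-Universal A Terms

Let $e_j$ be the unit flavor vectors and

$$x=Y^De_3=y_b(V_{ub}^*,V_{cb}^*,V_{tb}).$$

Let $P$ project onto the components of $x$ that are to be cancelled, and define

$$w=(Y^U)^{-1}Px,\qquad \rho=|w|,\qquad a^2=\frac1{1+\rho},\qquad b^2=\frac\rho{1+\rho}.$$

The choice

$$d=a\,e_3,\qquad h_1=a,\qquad u=b\,w/\rho,\qquad h_2=-b,\qquad n=\ell=0$$

satisfies Eq. (7) and gives $h_2Y^Uu+h_1Y^Dd=a^2(1-P)x$. Dividing Eq. (11) by $a^2$, we obtain for every unit vector $q$

$$\left|q^T(A^De_3-A^Uw)\right|\le\kappa\,y_bM, \tag{12}$$

where

$$\kappa^2y_b^2=|(1-P)x|^2+(1+\rho)\left[|Y^{DT}q|^2+|q^Tx|^2+\rho|Y^{UT}q|^2+\frac{|q^TPx|^2}{\rho}\right], \tag{13}$$

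$$M^2=q^\dagger m_Q^2q+a^2(m_{D_3}^2+m_1^2)+b^2\left(\frac{w^\dagger m_U^2w}{\rho^2}+m_2^2\right). \tag{14}$$

No assumption has been made about the other entries of the soft terms. We consider three directions.

**(i) Cancelling the top component.** Take $P={\rm diag}(0,0,1)$, so that $\rho=V_{tb}y_b/y_t$, and take $q=e_2$. Then

$$|\Delta|\le\kappa_1M,\qquad \Delta\equiv\frac{A^D_{23}}{y_b}-V_{tb}\frac{A^U_{23}}{y_t}, \tag{15}$$

$$\kappa_1^2=|V_{cb}|^2+|V_{ub}|^2+(1+\rho)\left[2|V_{cb}|^2+\frac{y_s^2|V_{cs}|^2+y_d^2|V_{cd}|^2+\rho\,y_c^2}{y_b^2}\right]. \tag{16}$$

For $\tan\beta=10$ (40) one finds $\kappa_1=0.078$ (0.089), and $M=1.69m$ ($1.61m$) for a degenerate spectrum. Eq. (5) allows each term of $\Delta$ to be of order $M$. Eq. (15) requires the two terms to agree to better than $0.1M$.

The choice $q\propto(V_{us},V_{cs},0)$ gives the same statement for the coupling that drives $b\to s$ transitions:

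$$\left|\frac{\hat A^D_{23}-V_{ts}A^D_{33}}{y_b}-V_{tb}\frac{V_{us}A^U_{13}+V_{cs}A^U_{23}}{y_t}\right|\le\kappa M . \tag{17}$$

Here Eq. (13) gives $\kappa=0.077$ (0.088).

**(ii) Cancelling the top and charm components.** Take $P={\rm diag}(0,1,1)$, so that

$$\rho=y_b\left(\frac{V_{tb}^2}{y_t^2}+\frac{|V_{cb}|^2}{y_c^2}\right)^{1/2}.$$

Take also $q=(V_{cb}^*,-V_{ub}^*,0)/N$ with $N^2=|V_{cb}|^2+|V_{ub}|^2$. This $q$ has neither a top nor a bottom component. By unitarity its components in the down basis, $V^\dagger q$, have moduli $(|V_{ts}|,|V_{td}|,0)/N=(0.979,\,0.204,\,0)$. Eq. (13) becomes

$$\kappa_2^2=|V_{ub}|^2+\frac{1+\rho}{N^2}\left[\frac{y_s^2|V_{td}|^2+y_d^2|V_{ts}|^2+\rho\,(y_c^2|V_{ub}|^2+y_u^2|V_{cb}|^2)}{y_b^2}+\frac{|V_{ub}V_{cb}|^2}{\rho}\right]. \tag{18}$$

For $\tan\beta=10$ (40) one finds $\rho=1.9$ (7.6) and $\kappa_2=0.0101$ (0.0135), with $M=1.53m$ ($1.45m$) for a degenerate spectrum.

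Table 1 collects the resulting limits when a single entry is non-zero.

| Coupling | Ref. [4] | $\tan\beta=10$ | $\tan\beta=40$ | Direction |
|---|---|---|---|---|
| $\lvert\hat A^D_{23}\rvert/y_bm$ | 1.7 | 0.076 | 0.096 | (ii) |
| $\lvert\hat A^D_{13}\rvert/y_bm$ | 1.7 | 0.016 | 0.020 | (ii) |
| $\lvert A^U_{23}\rvert/y_tm$ | 1.4 | 0.13 | 0.14 | (i) |
| $\lvert A^U_{13}\rvert/y_tm$ | 1.4 | 0.016 | 0.020 | (ii) |

*Table 1. Upper limits from vacuum stability for a degenerate spectrum.*

**(iii) A bound independent of the Higgs masses.** The limits above weaken as $m_A$ grows. Following [4], one can instead let the sleptons cancel the D terms. Take $q=e_2$, $u=u_3e_3$ and

$$d=n_d\left(0,\;-\frac{V_{cb}^*}{V_{cs}^*y_s},\;\frac1{y_b}\right),\qquad n_d>0 .$$

Then $q^TY^Dd=q^TY^Uu=0$. The vector $Y^Dd/n_d$ has a first component of modulus $|V_{td}/V_{cs}|$ and no second component. Its third component is $\xi=V_{tb}-V_{ts}^*V_{cb}^*/V_{cs}^*$, with $|\xi|=|V_{ud}/V_{cs}|$.

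We cancel the third component by setting $h_2u_3y_t=-h_1n_d\xi$, and let $h_{1,2}\to0$ at fixed ratio. Then $|n|\to1$ and $|\ell|\to|u|$. Eq. (10) gives $\tau=h_1n_d\Delta'$, with

$$\Delta'=\frac{A^D_{23}}{y_b}-\frac{V_{cb}^*}{V_{cs}^*}\frac{A^D_{22}}{y_s}-\xi\,\frac{A^U_{23}}{y_t}. \tag{19}$$

Dropping the terms in $y_e^2$ and $y_d^2$, which are negligible,

$$\frac{\lambda}{|h_1n_d|^2}=\left|\frac{V_{td}}{V_{cs}}\right|^2+\frac{\alpha^2}{|d|^2}+\frac{\gamma^2}{|u|^2},\qquad \alpha=\frac{y_s^2|V_{cs}|^2+y_b^2|V_{cb}|^2}{y_by_s|V_{cs}|},\qquad\gamma=|\xi|\frac{y_c}{y_t}.$$

This is smallest at $|u|^2=\gamma/(\alpha+\gamma)=0.03$, and so

$$|\Delta'|\le\left[\left|\frac{V_{td}}{V_{cs}}\right|^2+(\alpha+\gamma)^2\right]^{1/2}M_\infty=0.113\,M_\infty, \tag{20}$$

$$M_\infty^2=m_{Q_2}^2+u^\dagger m_U^2u+d^\dagger m_D^2d+m_{L_3}^2+|u|^2m_{E_1}^2 .$$

If Eq. (20) fails, the potential at $r=M/\sqrt\lambda$ falls like $-1/|h_1|^2$ and is unbounded from below. The condition does not involve $m_A$, $\mu$ or $\tan\beta$. A universal term $A_0Y$ cancels identically in $\Delta'$. For a degenerate spectrum the limit is $0.20m$, about nine times stronger than the corresponding UFB bound of [4].

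When $V=1$, the same steps apply with $q=e_i$ and $u,d\propto e_j$ for any $i<j$. They give

$$\left|\frac{A^D_{ij}}{y^D_j}-\frac{A^U_{ij}}{y^U_j}\right|\le\left(\frac{y^D_i}{y^D_j}+\frac{y^U_i}{y^U_j}\right)M_\infty , \tag{21}$$

with $M_\infty\le2m$ for a degenerate spectrum.

## 5 A Terms That Give a Stable Vacuum

We next ask how much further other directions could lower these limits. Kobayashi and Vives [12] observed that A terms arising from the Kähler metric naturally satisfy the bounds of [4]. By completing squares one can obtain a statement of this kind for the whole field space.

Define

$$X^U=A^U+\mu^*\cot\beta\,Y^U,\qquad X^{D,E}=A^{D,E}+\mu^*\tan\beta\,Y^{D,E}.$$

Suppose that

$$X^U=K_QY^U+Y^UK_U,\qquad X^D=K_QY^D+Y^DK_D,\qquad X^E=K_LY^E+Y^EK_E , \tag{22}$$

with the same matrix $K_Q$ in the first two equations. Then **the vacuum is stable provided** $\tan\beta\ge1$, $m_A\ge2|\mu|/\sin2\beta$, and

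$$m_f^2\ge\|K_f\|^2+\tfrac12m_Z^2,\qquad f=Q,U,D,L,E . \tag{23}$$

Here $m_f^2$ stands for the lowest eigenvalue of the soft mass matrix and $\|K\|$ is the operator norm.

To show this, write $\tilde H=(-H^{2*},H^{1*})$, so that $H\cdot J=\tilde H^\dagger J$. Let

$$\Phi=c_\beta H_2-s_\beta\tilde H_1,\qquad z=|H_2|^2-|H_1|^2 .$$

By Eq. (4), the quadratic Higgs terms, including those in $|\mu|^2$, are

$$m_A^2|\Phi|^2+\tfrac12m_Z^2\cos2\beta\;z . \tag{24}$$

The rest of the Higgs F terms is

$$|J_1|^2+|J_2|^2+2\,{\rm Re}\,\mu^*(H_2^\dagger J_1-H_1^\dagger J_2),$$

where $J_1=Q^TY^DD+L^TY^EE$ and $J_2=Q^TY^UU$. Substitute $H_2=\Phi/c_\beta+\tan\beta\,\tilde H_1$ and $H_1=\tilde\Phi/s_\beta-\cot\beta\,\tilde H_2$. The cross terms without $\Phi$ convert each $A$ into $X$. What remains obeys

$$|J_1|^2+|J_2|^2+2\,{\rm Re}\,\mu^*\left(\frac{\Phi^\dagger J_1}{c_\beta}-\frac{\tilde\Phi^\dagger J_2}{s_\beta}\right)\ge-\frac{|\mu|^2|\Phi|^2}{s_\beta^2c_\beta^2}\ge-m_A^2|\Phi|^2 . \tag{25}$$

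The superpotential is linear in each sfermion field. By Eq. (22) the cubic terms are therefore $2\,{\rm Re}\sum_f(K_ff)^T\,\partial W/\partial f$, with $K_f$ transposed for $Q$ and $L$. Adding the sfermion F terms,

$$\sum_f\left[\left|\frac{\partial W}{\partial f}\right|^2+2\,{\rm Re}\,(K_ff)^T\frac{\partial W}{\partial f}\right]\ge-\sum_f\|K_f\|^2|f|^2 . \tag{26}$$

The color D term is non-negative. The hypercharge D term is $D_Y=z/2+\sum_fY_f|f|^2$. The triangle inequality gives $|\vec D|\ge(z-|Q|^2-|L|^2)/2$ for the $SU(2)$ D term. For each of these we use $D^2\ge z_0D-z_0^2/4$, with $z_0=-v^2\cos2\beta\ge0$. Since $m_Z^2=(g^2+g'^2)v^2/2$ and $Y_f\ge-2/3$, with $Y_f\geq-1/2$ for doublets, this yields

$$\tfrac12g'^2D_Y^2+\tfrac12g^2|\vec D|^2\ge\mathcal V_0-\tfrac12m_Z^2\cos2\beta\;z-\tfrac12m_Z^2\sum_f|f|^2 . \tag{27}$$

Adding Eqs. (24)–(27) and the sfermion masses gives

$$\mathcal V-\mathcal V_0\ge\sum_f\left(m_f^2-\|K_f\|^2-\tfrac12m_Z^2\right)|f|^2\ge0,$$

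as claimed.

To compare with Sec. 4 we take a degenerate spectrum and $\mu\to0$, so that $X=A$. There are four consequences.

**(a)** A single entry $\hat A^D_{23}$ is obtained from $(K_D)_{23}=\hat A^D_{23}/y_s$, and so it is safe up to $y_sm$. Together with Table 1, its critical value at $\tan\beta=10$ satisfies

$$0.019\le\frac{|\hat A^D_{23}|_{\rm crit}}{y_bm}\le0.076 . \tag{28}$$

The previous upper limit was 1.7.

**(b)** A single quark entry with $i>j$, such as $\hat A^D_{32}$, is safe up to $y_im$. Any single lepton entry is safe up to $y_{\max(i,j)}m$. For these entries the bounds of [4] cannot be improved by more than a factor of $\sqrt3$.

**(c)** If only $(K_Q)_{23}=k$ is non-zero, then $A^U_{23}=ky_t$, $A^D_{23}=kV_{tb}y_b$ and $\Delta=0$. This is safe for $|k|\le m$. Thus it is the difference in Eq. (15) that must be small, and not each term.

**(d)** For $V=1$ no further condition with a different dependence on the Yukawa couplings exists. Suppose all entries obey $|A_{ij}|\le k\,y_{\max(i,j)}$, and that Eq. (21) holds with $k$ in place of $M_\infty$. For $i<j$ put $\alpha_F=A^F_{ij}/y^F_j$ and $r_F=y^F_i/y^F_j$, where $F=U,D$, and choose

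$$(K_Q)_{ij}=\frac{r_D\alpha_U+r_U\alpha_D}{r_U+r_D},\qquad (K_D)_{ij}=-(K_U)_{ij}=\frac{\alpha_D-\alpha_U}{r_U+r_D}. \tag{29}$$

For $i\ge j$ choose $(K_Q)_{ij}=0$ and $(K_F)_{ij}=A^F_{ij}/y^F_i$. For the leptons use $K_L$ when $i<j$ and $K_E$ otherwise.

Eq. (22) then holds and every entry of every $K$ is at most $k$ in modulus. Hence $\|K\|\le3k$, and the vacuum is stable for $k\le m/3$. Conversely, Eq. (21) and the bounds of [4,5] show that the same inequalities are necessary with $k=3m$. Without CKM mixing, the stable region for general $A$ matrices is thus determined up to a factor that does not depend on the quark mass hierarchy.

## 6 CP Violating B Decays

We consider first the solutions of [1], in which $A^{U,D}=A_0Y^{U,D}+\Delta A^{U,D}$ at $M_G$. The 23 and 32 entries of $\Delta A$ have equal magnitude and are non-zero in one sector only.

Neglecting CKM mixing and the light Yukawa couplings, the one loop equations [13] give

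$$16\pi^2\frac{d}{dt}\frac{A^D_{23}}{y_b}=(y_b^2-y_t^2)\frac{A^D_{23}}{y_b}+2y_t^2\frac{A^U_{23}}{y_t},$$

where $t$ is the logarithm of the scale. The equation for $A^U_{23}/y_t$ follows by exchanging the two sectors. Subtracting,

$$16\pi^2\frac{d\Delta}{dt}=-(y_t^2+y_b^2)\,\Delta . \tag{30}$$

Thus $|\Delta|$ grows toward low energies. Running cannot align the two sectors, and the value at $M_G$ is a lower limit.

Table 2 compares this value with the limit from Eq. (15). We have not recomputed the spectra. We use rounded mSUGRA values, each chosen in favor of the model:

- $y_b(M_G)\le0.07$ at $\tan\beta=10$, and $y_t(M_G)\le0.6$;
- $M\le4m_{1/2}$ and $\kappa_1\le0.09$;
- an allowance of $|V_{cb}|(|A_0|+4m_{1/2})$, with $|A_0|=800$ GeV, for the contribution of the universal terms to $\Delta$.

| $m_{1/2}$ | Needed with $\Delta A^D$ ($\tan\beta=10$) | Needed with $\Delta A^U$ ($\tan\beta=40$) | Allowed |
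|---|---|---|---|
| 300 | 700 | 500 | 190 |
| 400 | 1500 | 1000 | 240 |
| 500 | 2800 | 1300 | 300 |
| 600 | 4000 | 1600 | 350 |

*Table 2. Estimated non-universal contribution to $|\Delta|$ for the solutions in Tables 1 and 3 of [1], and the largest value compatible with Eq. (15). All entries are in GeV.*

Every one of these solutions has a deeper CCB minimum. Eq. (5) amounts to roughly $|\Delta|\lesssim M$, and it is at best marginal against the up sector solutions.

We consider next the effect that remains possible with heavy superpartners. For squarks and gluino of a common mass $m$, the gluino contribution to the chromomagnetic coefficient is [14]

$$|\delta C_{8g}(m)|=\frac5{18}\,\frac{\pi\alpha_s}{\sqrt2\,G_F|V_{tb}V_{ts}|m^2}\,\frac{|\hat A^D_{23}|}{y_bm}\simeq0.027\left(\frac{2\ {\rm TeV}}{m}\right)^2\frac{|\hat A^D_{23}|}{y_bm}. \tag{31}$$

The opposite chirality coefficient $\tilde C_{8g}$ is given by the same expression with $\hat A^D_{32}$. Leading order running to $m_b$ multiplies both by 0.54.

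In QCD factorization [15], with an asymptotic distribution amplitude, the penguin coefficient changes in magnitude by $(2\alpha_s/3\pi)|\delta C_{8g}+\tilde C_{8g}|$, where $\alpha_s(m_b)\simeq0.22$. The SM coefficient is about 0.04 [3]. A fractional change $\epsilon$ in the amplitude shifts $S_{\phi K_S}$ by at most $2|\epsilon|\cos\phi_d$ at first order, where $\phi_d\simeq44^\circ$ is the mixing phase. Hence

$$|\delta S_{\phi K_S}|\lesssim0.024\left(\frac{2\ {\rm TeV}}{m}\right)^2\frac{|\hat A^D_{23}|+|\hat A^D_{32}|}{y_bm}. \tag{32}$$

Now take the texture of [1,2] at the low scale: $A^U$ diagonal and $A^D=A_bY^D+\Delta A^D$, with $|\Delta A^D_{23}|=|\Delta A^D_{32}|$. For a degenerate spectrum with $\tan\beta=10$ and $|A_b|\le m$, Eq. (15) gives

$$|\Delta A^D_{23}|\le y_b\left(\kappa_1M+|V_{cb}A_b|\right)\le0.173\,y_bm,$$

in place of the $1.73\,y_bm$ of Eq. (5). Therefore

$$|\delta S_{\phi K_S}|\lesssim0.008\,(2\ {\rm TeV}/m)^2, \tag{33}$$

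where the old bound allowed $0.08\,(2\ {\rm TeV}/m)^2$. Both numbers carry the hadronic uncertainty of Eq. (32), but their ratio does not. They refer to the single insertion gluino term only.

Sec. 5 exhibits two other textures that can give a shift of a few times $10^{-2}$ at 2 TeV in a stable vacuum:

- One has $\hat A^D_{32}$ without $\hat A^D_{23}$. This generates $\tilde C_{8g}$, which enters $\phi K_S$ and $\eta'K_S$ with opposite relative signs [16].
- The other has aligned up and down sectors. By Eq. (17), a large $\hat A^D_{23}/y_b$ then comes with left-right stop flavor mixing of the same relative size.

## 7 Conclusions

We have examined the stability of the electroweak vacuum in the presence of flavor violating A terms. A charged Higgs field allows the up and down sector contributions to the squark doublet F term to cancel. The resulting conditions, Eqs. (12) and (20), strengthen the Casas–Dimopoulos bounds on the 23 and 13 entries by one to two orders of magnitude. They require the up and down A terms to be nearly aligned, as they are when both come from the Kähler metric.

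In a stable vacuum, the SUGRA texture proposed for $B\to\phi K$ does not reach the values of the solutions in Table 2. With 2 TeV squarks and gluino, its estimated gluino contribution to $S_{\phi K_S}$ is smaller than the uncertainty of the SM prediction.

With the physical CKM matrix the exact threshold is not determined: a factor of four remains in Eq. (28), and the gap is larger for the other entries of Table 1. The new minima also lie far out in field space, at $r\sim M/\kappa y_b$. Our results therefore concern absolute stability and do not tighten the lifetime bounds of [7]. An observed A term effect that violated Eq. (15) would imply that the electroweak vacuum of the model is metastable.
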